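\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,total={15cm,25cm},centering]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\def\ZZ{\mathbb{Z}}\def\CC{\mathbb{C}}\def\XX{\mathbb{X}}
\def\cA{\mathcal{A}}\def\cB{\mathcal{B}}\def\cJ{\mathcal{J}}\def\cO{\mathcal{O}}
\def\sB{\mathsf{B}}\def\sT{\mathsf{T}}\def\sR{\mathsf{R}}
\def\sq{\mathsf{q}}\def\st{\mathsf{t}}\def\ba{\mathbf{a}}\def\bP{\mathbf{P}}
\def\fc{\mathfrak{c}}\def\fg{\mathfrak{g}}\def\fl{\mathfrak{l}}
\def\fp{\mathfrak{p}}\def\fn{\mathfrak{n}}
\def\wt{\mathsf{wt}}\def\hgt{\mathsf{ht}}\def\pr{\mathsf{pr}}\def\St{\mathsf{St}}
\def\JW{{}^J W_0}\def\la{\lambda}\def\Ga{\Gamma}

\title{A cell factorisation and Lusztig's asymptotic algebra for arbitrary two-sided cells in affine Weyl groups}
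\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a cell factorisation for every two-sided cell of every equal parameter affine Weyl group. Each intersection of a left and a right cell is a finite disjoint union of length-additive cones, whose apexes lie in an explicit set bounded in terms of the Coxeter number. Outside this finite set, the two-sided cell of an element is read off from the affine Weyl group of a proper Levi subgroup. A product formula relates the asymptotic algebra to that of the Levi subgroup. If the nilpotent orbit of a cell is regular in a Levi subgroup, we show that leading matrices given by $J$-folded alcove paths recognise the cell and its one-sided cells. If in addition the centraliser is connected modulo the centre, these matrices give an explicit isomorphism of based rings, determining the image of every basis element $\st_w$. Applications include the growth of all cells, and Lusztig's connectedness conjecture for the second lowest two-sided cell in all types.
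\end{abstract}

\section{Introduction}

Lusztig~\cite{Lus:IV} attached a nilpotent orbit of the dual group to each two-sided Kazhdan-Lusztig cell of an affine Weyl group, and conjectured a description of the asymptotic algebra of the cell in terms of the centraliser. After allowing for central extensions this description is a theorem of Bezrukavnikov and Ostrik~\cite{BO}. These results do not say which elements lie in a given cell, how they fall into left cells, or which representation belongs to a given element.

Parkinson~\cite{Par} recently answered all three questions for the second lowest two-sided cell in type $\tilde{\sB}_n$. He showed that this cell is governed by the \textit{fundamental $J$-alcove} for one particular set~$J$. In this paper we show that $J$-alcoves govern all cells in all affine types, apart from an explicit finite set of elements in each group.

We now introduce some notation. Let $\Phi_0$ be a reduced irreducible root system with simple roots $\alpha_1,\ldots,\alpha_n$, fundamental coweights $\omega_1,\ldots,\omega_n$, coweight lattice $P$, Weyl group $W_0$ and Coxeter number~$h$. Let $W=P\rtimes W_0$, and let $G$ be the simply connected complex group with root system $\Phi_0^{\vee}$. Write $\cO(w)\subseteq\fg$ for the nilpotent orbit of the two-sided cell of $w\in W$, so that $\cO(1)$ is regular. For a point $p$ in the interior of the fundamental alcove $A_0$ put
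$$
k_{\alpha}(w)=\lfloor\langle wp,\alpha\rangle\rfloor-\lfloor\langle p,\alpha\rangle\rfloor\qquad(\alpha\in\Phi_0).
$$

Let $J\subseteq\{1,\ldots,n\}$, with Levi subgroup $L=L_J\leq G$. The extended affine Weyl group of $L$ is the subgroup $W_L=P\rtimes W_J$ of $W$. It has its own length function $\ell_J$, its own cells, and its own orbits $\cO_L(u)\subseteq\fl$. Put $\Phi^J=\Phi_0^+\backslash\Phi_J$ and $\rho^J=\frac12\sum_{\alpha\in\Phi^J}\alpha^{\vee}$, and let $\JW$ be the set of minimal length representatives of $W_J\backslash W_0$. A \textit{$J$-expression} for $w\in W$ is an expression
$$
w=x^{-1}uy\quad\text{with $x,y\in\JW$ and $u\in W_L$}.
$$
There is exactly one for each $x$. Its \textit{coordinates} are $d_{\alpha}=k_{\alpha}(uy)-k_{\alpha}(x)$. We call it \textit{positive} if $d_{\alpha}\geq0$ for all $\alpha\in\Phi^J$, and \textit{deep} if $d_{\alpha}\geq\langle\rho^J,\alpha\rangle$ for all $\alpha\in\Phi^J$.

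\begin{thm}\label{thm:main1}
Let $w=x^{-1}uy$ be a $J$-expression. Then $G\cdot\cO_L(u)\subseteq\overline{\cO(w)}$. If the expression is deep then $\cO(w)=G\cdot\cO_L(u)$.
\end{thm}

For example, in type $\tilde{\mathsf{E}}_8$ the element $t_{15\omega_8}s_1$ lies in the cell of the orbit $E_7(a_1)$: take $J=\{1,\ldots,7\}$ and $x=y=1$.

Every element has a canonical deep expression. Let $N=\lceil h/2\rceil$, and define
$$
\sB=\{b\in W\mid 0\leq k_{\alpha_i}(b)\leq N\text{ for }1\leq i\leq n\},\qquad J(b)=\{i\mid k_{\alpha_i}(b)<N\}.
$$
The set $\sB$ is finite. Write $\Lambda_J=\sum_{i\notin J}\ZZ_{\geq0}\omega_i$.

\begin{thm}[Cell factorisation]\label{thm:main2}
Each $w\in W$ has a unique representation as $w=x^{-1}t_{\mu}b$ with $x\in W_0$, $b\in\sB$ and $\mu\in\Lambda_{J(b)}$. Moreover:
\begin{enumerate}
\item[$(1)$] $\ell(w)=\ell(x^{-1}b)+\ell(t_{\mu})$;
\item[$(2)$] $w$ lies in the same left cell, and in the same right cell, as $x^{-1}b$;
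\item[$(3)$] the $J(b)$-expression of $w$ attached to the coset $W_{J(b)}x$ is deep.
\end{enumerate}
\end{thm}

Call a $J$-expression \textit{tight} if it is positive and $\cO(w)=G\cdot\cO_L(u)$. Deep expressions are tight. In a tight expression the two outer factors control the two one-sided cells separately.

\begin{thm}\label{thm:main3}
Let $\Delta_L$ be a two-sided cell of $W_L$ with orbit $\cO_L$, and let $\Delta$ be the two-sided cell of $W$ with orbit $G\cdot\cO_L$. For tight $J$-expressions $w=x^{-1}uy$ with $u\in\Delta_L$:
\begin{enumerate}
\item[$(1)$] the left cell of $w$ depends only on $y$ and the left cell of $u$;
\item[$(2)$] the right cell of $w$ depends only on $x$ and the right cell of $u$;
\item[$(3)$] every left cell and every right cell of $\Delta$ occurs.
\end{enumerate}
\end{thm}

We now turn to the asymptotic algebras $\cJ$ of $W$ and $\cJ_L$ of $W_L$. Write $[A:\st_u]$ for the coefficient of $\st_u$ in $A$.

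\begin{thm}[Product formula]\label{thm:main4}
There is a unital ring homomorphism $\psi:\cJ\to\mathsf{Mat}_{\JW}(\cJ_L)$ with the following property. If $z\in W$, and if the coordinates $d_{\alpha}$, $\alpha\in\Phi^J$, of $x^{-1}uy$ exceed a bound depending only on $z$, then
$$
\st_{x^{-1}uy}\st_z=\sum_{u'\in W_L,\,y'\in\JW}[\st_u\psi(\st_z)_{y,y'}:\st_{u'}]\,\st_{x^{-1}u'y'}.
$$
\end{thm}

These results are sharpest when $\cO_L$ is regular. Then $\Delta_L$ is the group $\sT_J=\{u\mid\ell_J(u)=0\}$ of \textit{pseudo-translations}, and we write $\Delta_J$ for $\Delta$. Such cells include all cells in type $\tilde{\mathsf{A}}_n$, and $41$ of the $70$ cells in type $\tilde{\mathsf{E}}_8$. By Theorem~\ref{thm:main3} each $y\in\JW$ determines a left cell $\Ga_y\subseteq\Delta_J$.

Let $Q_J$ be the coroot lattice of $\Phi_J$, and write $\ZZ[\zeta]$ for the group ring of $P/Q_J$, with basis $(\zeta^{\la})$. Let $\pi_J$ be the matrix representation of the Hecke algebra over $\ZZ[\zeta][\sq,\sq^{-1}]$ given by the $J$-folded alcove paths of Guilhot, Little and Parkinson~\cite{GLP} (see Section~\ref{sec:pi}).

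\begin{thm}\label{thm:main5}
The entries of $\pi_J(T_w)$ have degree at most $\ba(\Delta_J)$ in $\sq$, and this degree is attained if and only if $w\in\Delta_J$. Let $\fc(w)$ be the coefficient of $\sq^{\ba(\Delta_J)}$ in $\pi_J(T_w)$. Then $\st_w\mapsto\fc(w)$ is a ring homomorphism, and row $y$ of $\fc(w)$ is nonzero if and only if $w\in\Ga_y^{-1}$.
\end{thm}

Thus alcove paths determine the left and right cell of every element of $\Delta_J$. Let $F$ be the reductive centraliser of an element of the orbit of $\Delta_J$. When $F/Z(G)$ is connected, the Bezrukavnikov-Ostrik isomorphism sends $\st_w$ to a matrix unit times an irreducible representation $V_w$ of a finite cover of $F$ (see Section~\ref{sec:weights}). Let $\chi_w$ be its character, and let $\wt:W_L\to P/Q_J$ be the natural homomorphism.

\begin{thm}\label{thm:main6}
Suppose that $F/Z(G)$ is connected. Then $y\mapsto\Ga_y$ is a bijection from $\JW$ to the left cells of $\Delta_J$, and there are weights $\kappa_{x,y}$, for $x,y\in\JW$, such that:
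\begin{enumerate}
\item[$(1)$] if $w=x^{-1}uy$ is tight with $u\in\sT_J$, then $V_w$ has highest weight $\wt(u)-\kappa_{x,y}$;
\item[$(2)$] for every $w\in\Ga_y^{-1}\cap\Ga_{y'}$ we have $\fc(w)=\zeta^{\kappa_{1,y'}-\kappa_{1,y}}\chi_w\,E_{y,y'}$.
\end{enumerate}
\end{thm}

So after a diagonal change of basis the leading matrices are the Bezrukavnikov-Ostrik isomorphism.

Lusztig conjectured in~\cite{Open} that every left cell is \textit{left-connected}. For the extended group this means that any two of its elements are joined, within the cell, by left multiplications by simple reflections and elements of length zero.

\begin{cor}\label{cor:main7}
In every affine type, each left cell of the second lowest two-sided cell is left-connected.
\end{cor}

The proof of Theorem~\ref{thm:main1} takes place in the group ring. We compare the cell ideals of $\ZZ[W]$ and $\ZZ[W_L]$ using the Steinberg variety, and then compare leading terms. Theorem~\ref{thm:main4} comes from letting Lusztig's completed Hecke algebra act on a periodic module.

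Three things are not done here. We do not list the cells of the finitely many elements $x^{-1}b$ with $J(b)=\{1,\ldots,n\}$, which include all elements of finite cells. We give no closed formula for the $\kappa_{x,y}$. We prove no analogue of Theorem~\ref{thm:main6} for disconnected centralisers.

We end the introduction with the closest earlier work. Explicit descriptions of cells and of their asymptotic algebras are known in type $\tilde{\mathsf{A}}_n$ \cite{ShiAn,Xibook,CGLP}, for the lowest two-sided cell \cite{Shi:Lowest,Xi:Lowest}, in low rank (see the survey in~\cite{Par}), and for the second lowest cell in type $\tilde{\sB}_n$~\cite{Par}. Theorems~\ref{thm:main5} and~\ref{thm:main6} extend the leading matrix theorems of \cite{CGLP,Par}, and a link between the degrees of $\pi_J$ and cells was predicted in~\cite{GLP}. Xie and Zhou~\cite{XZ} count the left cells of the second lowest cell in all types and identify its based ring with a matrix ring. Du~\cite{Du} showed that cells are finite unions of polyhedral pieces (see also~\cite{Gun}); Theorems~\ref{thm:main1} and~\ref{thm:main2} give a uniform explicit bound and identify the orbit of each piece. The action of $\cJ$ on induced families is studied in \cite{BK,BKK}.

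Among our tools, passing from $w$ to $u$ is an affine version of the pattern map of Billey and Braden~\cite{BB}. Positive expressions are close to the $P$-alcoves of~\cite{GHKR}, and the periodic module goes back to Lusztig~\cite{Lus:97}.

Section~\ref{sec:background} gives background, and Section~\ref{sec:Jexp} studies $J$-expressions. Theorems~\ref{thm:main1} and~\ref{thm:main2} are proved in Section~\ref{sec:cells}, Theorems~\ref{thm:main3} and~\ref{thm:main4} in Section~\ref{sec:product}, and the remaining results in Section~\ref{sec:leading}.

\section{Background and preliminary results}\label{sec:background}

The facts in this section apply to $W_L$ as well as to $W$. So do the proofs of Theorems~\ref{thm:main1}, \ref{thm:main3} and~\ref{thm:main4}, which do not use that $G$ is simple.

\subsection{Root systems and Weyl groups}

Write $\bar g\in W_0$ for the linear part of $g\in W$. We have $k_{-\alpha}=-k_{\alpha}$ and
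\begin{align}\label{eq:k}
k_{\alpha}(gg')=k_{\alpha}(g)+k_{\bar g^{-1}\alpha}(g'),\qquad k_{\alpha}(t_{\la})=\langle\la,\alpha\rangle,\qquad\ell(g)=\sum_{\alpha\in\Phi_0^+}|k_{\alpha}(g)|.
\end{align}
If $x\in W_0$ and $\alpha>0$, then $k_{\alpha}(x)$ is $0$ or $-1$ according as $x^{-1}\alpha$ is positive or negative.

The \textit{fundamental $J$-alcove} $\cA_J=\{v\mid0\leq\langle v,\alpha\rangle\leq1\text{ for }\alpha\in\Phi_J^+\}$ is the fundamental alcove of $W_L$, and $\ell_J(u)=\sum_{\alpha\in\Phi_J^+}|k_{\alpha}(u)|$. Each element of $W$ is uniquely $uy$ with $u\in W_L$ and $y\in\JW$, and
$$
\XX_J=\{g\in W\mid gA_0\subseteq\cA_J\}=\sT_J\cdot\JW.
$$
The map $\wt$ restricts to an isomorphism $\sT_J\cong P/Q_J$. For $\mu\in\Lambda_J$ the translation $t_{\mu}$ lies in $\sT_J$ and is central in $W_L$. We call $\mu\in\Lambda_J$ \textit{large} if $\langle\mu,\alpha_i\rangle$ is sufficiently large for all $i\notin J$.

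The function $\hgt_J(\la)=\sum_{\alpha\in\Phi^J}\langle\la,\alpha\rangle$ vanishes on $Q_J$ and is positive on $\alpha^{\vee}$ for $\alpha\in\Phi^J$. Put $\hgt_J(u)=\hgt_J(\wt(u))$. We write $\hgt$ for the usual height.

\subsection{Kazhdan-Lusztig theory}\label{sec:KL}

Let $H$ be the Hecke algebra of $W$ over $\sR=\ZZ[\sq,\sq^{-1}]$, with $(T_s-\sq)(T_s+\sq^{-1})=0$. Its Kazhdan-Lusztig basis satisfies $C_w\in T_w+\sum_{v<w}\sq^{-1}\ZZ[\sq^{-1}]T_v$. Let $\ba$ be Lusztig's $\ba$-function, and write $\st_x\st_y=\sum_z\gamma_{x,y,z^{-1}}\st_z$ in $\cJ=\bigoplus_{\Delta}\cJ_{\Delta}$. We use the following standard facts (see \cite{Lus:I,Lus:II,Lus:III,Lus:03}).
\begin{enumerate}
\item[(K1)] If $\ell(vw)=\ell(v)+\ell(w)$ then $vw\leq_Lw$. If $w'\leq_Lw$ and $w'\sim_{LR}w$ then $w'\sim_Lw$. The same holds on the right.
\item[(K2)] If $\Delta<_{LR}\Delta'$ then $\ba(\Delta)>\ba(\Delta')$.
\item[(K3)] The coefficients of $T_xT_y$ in the basis $(T_z)$ have degree at most $|\Phi_0^+|$. The coefficient of $C_z$ in $T_xT_y$ is $\gamma_{x,y,z^{-1}}\sq^{\ba(z)}$ plus terms of lower degree.
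\item[(K4)] We have $\gamma_{x,y,z}=\gamma_{y,z,x}\geq0$, and $\st_x\st_y\neq0$ if and only if $x\sim_Ly^{-1}$. Each left cell of a two-sided cell meets each of its right cells.
\item[(K5)] Each left cell $\Ga$ contains one distinguished involution $d$, and $\st_w\st_d$ is $\st_w$ if $w\in\Ga$ and $0$ otherwise. There are finitely many $d$, and $\sum_d\st_d=1$.
\end{enumerate}

\subsection{The Steinberg variety}

We specialise $\sq=-1$ to identify $H/(\sq+1)$ with $\ZZ[W]$, and write $c_w$ for the image of $C_w$. For a closed $G$-stable subset $Z$ of the nilpotent cone put
$$
I_Z=\mathsf{span}_{\ZZ}\{c_w\mid\cO(w)\subseteq Z\}.
$$
The order $\leq_{LR}$ is the closure order on orbits \cite[Theorem~4]{Bez:09}, so $I_Z$ is a two-sided ideal. We write $c_u^L$ and $I^L_{Z'}$ for the analogous objects in $\ZZ[W_L]$.

Let $\cB$ be the flag variety of $G$. Let $\St\subseteq\fg\times\cB\times\cB$ be the variety of triples $(e,\mathfrak b,\mathfrak b')$ with $e\in\mathfrak b\cap\mathfrak b'$ nilpotent. There is a ring isomorphism $K^G(\St)\cong\ZZ[W]$ \cite{KL:87,CG}. We normalise it so that $t_{\la}$ is a line bundle on the diagonal and $s_i-1$ is, up to sign, a line bundle on the component indexed by $s_i$. The main external input to this paper is the following theorem.

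\begin{thm}[{\cite{Xi:11}, \cite[Theorem~55]{Bez:16}}]\label{thm:support}
The ideal $I_Z$ is the image in $K^G(\St)$ of the equivariant $K$-group of the part of $\St$ lying over $Z$.
\end{thm}

Let $\bP$ be the standard parabolic subgroup with Lie algebra $\fp=\fl\oplus\fn$. The $\bP$-variety $\Xi=\St_L\times_{\fl}\fp$ is, as an $L$-variety, the vector bundle $\St_L\times\fn$. The variety $G\times^{\bP}\Xi$ is the closed subvariety of $\St$ on which $\mathfrak b$ and $\mathfrak b'$ have relative position in $W_J$. As in the proof of the induction theorem in \cite[Section~6]{KL:87}, the inclusion $\ZZ[W_L]\subseteq\ZZ[W]$ is the composite
\begin{align}\label{eq:j}
K^L(\St_L)\cong K^L(\Xi)\cong K^{\bP}(\Xi)\cong K^G(G\times^{\bP}\Xi)\to K^G(\St).
\end{align}
Here we use that restriction $K^{\bP}(X)\to K^L(X)$ is an isomorphism for any $\bP$-variety $X$ \cite[Section~5.2]{CG}.

\section{The geometry of $J$-expressions}\label{sec:Jexp}

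Throughout this section $w=x^{-1}uy$ is a $J$-expression with coordinates $d_{\alpha}$. For $\mu\in\Lambda_J$ put $w_{\mu}=x^{-1}t_{\mu}uy$. This is a $J$-expression with coordinates $d_{\alpha}+\langle\mu,\alpha\rangle$.

\begin{lemma}\label{lem:length}
We have
$$
\ell(w)=\ell_J(u)+\sum_{\alpha\in\Phi^J}|d_{\alpha}|\ \geq\ \ell_J(u)+\hgt_J(u)+\ell(x)-\ell(y),
$$
with equality if and only if the expression is positive. In that case $\ell(w_{\mu})=\ell(w)+\ell(t_{\mu})$, and $w_{\mu}\leq_Lw$ and $w_{\mu}\leq_Rw$, for all $\mu\in\Lambda_J$.
\end{lemma}

\begin{proof}
By~(\ref{eq:k}) we have $d_{\alpha}=k_{x^{-1}\alpha}(w)$, so $\ell(w)=\sum_{\alpha>0}|d_{\alpha}|$. Since $x,y\in\XX_J$ we have $d_{\alpha}=k_{\alpha}(u)$ for $\alpha\in\Phi_J$. Since $W_J$ permutes $\Phi^J$ we have $\sum_{\alpha\in\Phi^J}d_{\alpha}=\hgt_J(u)-\ell(y)+\ell(x)$. This proves the statements on lengths. The last claim follows from (K1), because $w_{\mu}=t_{x^{-1}\mu}w=wt_{y^{-1}\mu}$.
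\end{proof}

\begin{lemma}\label{lem:bruhat}
If $u'<u$ in the Bruhat order of $W_L$, then $x^{-1}u'y<w$ in the Bruhat order of $W$. If moreover $x^{-1}uy$ is deep, then so is $x^{-1}u'y$.
\end{lemma}

\begin{proof}
We may assume that $u'=ru$, where $r\in W_L$ is the reflection in a hyperplane separating $\cA_J$ from $u\cA_J$. This hyperplane separates $xA_0$ from $uyA_0$, and so $x^{-1}ruy<x^{-1}uy$.

Put $a=xp$ and $b=uyp$. Let $\beta$ be the affine root, viewed as a function, which vanishes on the hyperplane and has $\beta(a)>0>\beta(b)$. Let $\alpha\in\Phi^J$. As functions, $\alpha\circ r=\alpha-m\beta=\alpha'+m'$, where $m,m'\in\ZZ$ and $\alpha'=\bar r\alpha\in\Phi^J$. The $\alpha$-coordinate of $x^{-1}u'y$ is
$$
\lfloor\alpha(b)-m\beta(b)\rfloor-\lfloor\alpha(a)\rfloor.
$$
If $m\geq0$ this is at least $d_{\alpha}$. If $m<0$ then $\alpha(a)\leq\alpha(a)-m\beta(a)$, and so it is at least $d_{\alpha'}$. The result follows, since $\langle\rho^J,\alpha'\rangle=\langle\rho^J,\alpha\rangle$.
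\end{proof}

For a real coweight $\nu$ write $\|\nu\|=\sum_{\alpha>0}|\langle\nu,\alpha\rangle|$.

\begin{lemma}\label{lem:signs}
If $\nu=\frac12\sum_{\alpha\in\Phi^J}\pm\alpha^{\vee}$, with any choice of signs, then $\|\nu\|\leq\|\rho^J\|$.
\end{lemma}

\begin{proof}
Choose $v\in W_0$ with $v\nu$ dominant. Then $\|\nu\|=2\,\hgt(v\nu)\leq\sum_{\alpha\in\Phi^J}|\hgt(v\alpha^{\vee})|$. The sum of $|\hgt(v\alpha^{\vee})|$ over all of $\Phi_0^+$ is independent of $v$. The sum over $\Phi_J^+$ depends only on $vW_J$. The minimal length element of this coset sends the simple coroots of $\Phi_J$ to positive coroots, so the latter sum is at least $\sum_{\alpha\in\Phi_J^+}\hgt(\alpha^{\vee})$. Hence $\|\nu\|\leq\sum_{\alpha\in\Phi^J}\hgt(\alpha^{\vee})=\|\rho^J\|$.
\end{proof}

\begin{prop}\label{prop:longest}
Suppose that $w=x^{-1}uy$ is deep. If $u'\leq u$ in $W_L$, and $\eta$ is a sum of distinct coroots $\alpha^{\vee}$ with $\alpha\in\Phi^J$, then $\ell(x^{-1}t_{-\eta}u'y)\leq\ell(w)$.
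\end{prop}

\begin{proof}
Let $d'_{\alpha}$ be the coordinates of $x^{-1}u'y$, and put $\nu=\rho^J-\eta$. The coordinates of $x^{-1}t_{-\eta}u'y$ are $(d'_{\alpha}-\langle\rho^J,\alpha\rangle)+\langle\nu,\alpha\rangle$. By Lemma~\ref{lem:bruhat} the expression $x^{-1}u'y$ is deep. Since $\rho^J$ is dominant and orthogonal to $\Phi_J$, this gives
$$
\sum_{\alpha>0}|d'_{\alpha}-\langle\rho^J,\alpha\rangle|=\ell(x^{-1}u'y)-\|\rho^J\|.
$$
By Lemmas~\ref{lem:signs} and~\ref{lem:bruhat} we obtain $\ell(x^{-1}t_{-\eta}u'y)\leq\ell(x^{-1}u'y)\leq\ell(w)$.
\end{proof}

\section{Two-sided cells}\label{sec:cells}

\subsection{Comparing the cell ideals of $W$ and $W_L$}

Let
$$
D=\prod_{\alpha\in\Phi^J}(1-t_{-\alpha^{\vee}}),
$$
a central element of $\ZZ[W_L]$. Up to central units, $D$ equals both Koszul classes $\sum_i(-1)^i\Lambda^i\fn$ and $\sum_i(-1)^i\Lambda^i\fn^*$ in the representation ring of $L$. Let $\pr:\ZZ[W]\to\ZZ[W_L]$ be the linear map fixing $W_L$ and killing the other elements of $W$.

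\begin{prop}\label{prop:ideals}
For each closed $G$-stable subset $Z$ of the nilpotent cone we have
\begin{enumerate}
\item[$(1)$] $D\cdot I^L_{Z\cap\fl}\subseteq I_Z$;
\item[$(2)$] $\pr(I_Z)\subseteq I^L_{Z\cap\fl}$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $A\in I^L_{Z\cap\fl}$. By Theorem~\ref{thm:support} for $L$, it is a class on $\St_L$ supported over $Z\cap\fl$. By the Koszul resolution, the pullback of $DA$ to $\Xi=\St_L\times\fn$ is the pushforward of $A$ along the zero section. It therefore comes from $K^L(\Xi_Z)$, where $\Xi_Z$ is the part of $\Xi$ lying over $Z\cap\fp$. The zero section need not be $\bP$-stable, but $\Xi_Z$ is, and $K^L(\Xi_Z)\cong K^{\bP}(\Xi_Z)$. So the image of $DA$ under~(\ref{eq:j}) is supported over $Z$, and it lies in $I_Z$.

(2) We first claim that
\begin{align}\label{eq:restrict}
A\in I_Z\cap\ZZ[W_L]\quad\Longrightarrow\quad D^2A\in I^L_{Z\cap\fl}.
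\end{align}
Consider the closed embeddings of smooth varieties
$$
\fl\times\cB_L^2\ \subseteq\ G\times^{\bP}(\fp\times\cB_L^2)\ \subseteq\ \fg\times\cB^2.
$$
Derived restriction from the third to the first gives a map $K^G(\St)\to K^L(\St_L)$. It preserves supports, so it sends $I_Z$ into $I^L_{Z\cap\fl}$. By~(\ref{eq:j}), $A$ is the pushforward of a class on the middle variety whose restriction to the first variety is $A$. Along the first variety, the normal bundle of the second embedding has class $2[\fg/\fp]$. The self-intersection formula now shows that $A$ restricts to $D^2A$ times a central unit, proving~(\ref{eq:restrict}).

Now let $A\in I_Z$ be arbitrary, and put $\mu=\sum_{i\notin J}\omega_i$. For $\mu'\in W_0\mu\backslash\{\mu\}$ the operator $A\mapsto t_{\mu}A-At_{\mu'}$ preserves $I_Z$, and it sends $g\in W$ to $g(t_{\bar g^{-1}\mu}-t_{\mu'})$. The product of these operators kills each $g\notin W_L$. Hence
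$$
\pr(A)D'\in I_Z,\quad\text{where}\quad D'=\prod_{\mu'\in W_0\mu\backslash\{\mu\}}(t_{\mu}-t_{\mu'}),
$$
and so $\pr(A)D'D^2\in I^L_{Z\cap\fl}$ by~(\ref{eq:restrict}).

The function $\hgt_J$ grades $\ZZ[W_L]$, and each $c_u^L$ is homogeneous. We have $\hgt_J(\mu')<\hgt_J(\mu)$ for all $\mu'$ above, because $\mu-\mu'$ is a sum of positive coroots and is not orthogonal to $\mu$. So the top homogeneous component of $D'D^2$ is a unit. Thus $D'D^2$ is not a zero divisor on the graded ring $\ZZ[W_L]/I^L_{Z\cap\fl}$, and (2) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
Let $Z=\overline{\cO(w)}$. By Proposition~\ref{prop:ideals}(2) the element $A=\pr(xc_wy^{-1})$ lies in $I^L_{Z\cap\fl}$. The coefficient of $u$ in $A$ is $1$, and by Lemma~\ref{lem:bruhat} no $u'>u$ occurs in $A$. By unitriangularity $c_u^L$ occurs in $A$, and hence $\cO_L(u)\subseteq Z$.

Now suppose that the expression is deep, and let $Z'$ be the closure of $G\cdot\cO_L(u)$. By Proposition~\ref{prop:ideals}(1) the element $A'=x^{-1}Dc_u^Ly$ lies in $I_{Z'}$. The top homogeneous component of $Dc_u^L$ is $c_u^L$, so the coefficient of $w$ in $A'$ is $1$. By Proposition~\ref{prop:longest} no longer element occurs in $A'$. Hence $c_w$ occurs in $A'$, and $\cO(w)\subseteq Z'$.
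\end{proof}

\begin{cor}\label{cor:translate}
If $w=x^{-1}uy$ is tight and $\mu\in\Lambda_J$, then $w_{\mu}$ is tight, $w_{\mu}\sim_Lw$, and $w_{\mu}\sim_Rw$.
\end{cor}

\begin{proof}
We have $\cO_L(t_{\mu}u)=\cO_L(u)$, so Theorem~\ref{thm:main1} gives $\cO(w)\subseteq\overline{\cO(w_{\mu})}$. Lemma~\ref{lem:length} gives $w_{\mu}\leq_Lw$ and $w_{\mu}\leq_Rw$. Thus $\cO(w_{\mu})=\cO(w)$, and (K1) applies.
\end{proof}

\subsection{Cell factorisation}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
In any representation of the stated form, $x$ is the unique element of $W_0$ with $xwA_0$ in the dominant chamber, and
$$
\mu=\sum_i\max(0,k_{\alpha_i}(xw)-N)\,\omega_i.
$$
These choices do give such a representation. This proves existence and uniqueness.

Let $J=J(b)$, let $\mathsf{w}_J$ be the longest element of $W_J$, and let $\rho=\omega_1+\cdots+\omega_n$. Then $2\rho^J=\rho+\mathsf{w}_J\rho$, and so $\langle2\rho^J,\alpha_i\rangle=1+\hgt(\mathsf{w}_J\alpha_i)\leq h$. For $\alpha=\sum_im_i\alpha_i\in\Phi^J$ it follows that
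$$
k_{\alpha}(b)-k_{\alpha}(x)\geq k_{\alpha}(b)\geq\sum_im_ik_{\alpha_i}(b)\geq N\sum_{i\notin J}m_i\geq\langle\rho^J,\alpha\rangle.
$$
The left hand side is $k_{x^{-1}\alpha}(x^{-1}b)$. Since $W_J$ permutes $\Phi^J$ and fixes $\rho^J$, the $J$-expression of $x^{-1}b$ attached to the coset $W_Jx$ is deep. For this expression $w=(x^{-1}b)_{\mu}$, which gives~(3). Then (1) follows from Lemma~\ref{lem:length}, and (2) from Corollary~\ref{cor:translate}.
\end{proof}

\section{A product formula in $\cJ$}\label{sec:product}

\subsection{The completed Hecke algebra}

For a free $\sR$-module $M$ with a given basis $(m_g)$, let $\hat M$ be the module of formal sums $\sum a_gm_g$ with $a_g\in\ZZ((\sq^{-1}))$ and $\deg a_g\to-\infty$. The \textit{degree} of such a sum is $\max\deg a_g$. An element of degree at most $0$ has a \textit{reduction}, obtained by setting $\sq^{-1}=0$.

By (K3) $\hat H$ is an algebra. The bases $(T_w)$ and $(C_w)$ give the same completion, degree and reduction. We regard reductions as elements of $\cJ$, with $T_w$ reducing to $\st_w$.

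Lusztig's homomorphism $\phi:H\to\cJ\otimes\sR$ extends to an isomorphism of completions \cite[Theorem~2.8]{Lus:II}. Modulo lower two-sided cells, $\sq^{-\ba(w)}\phi(C_w)$ is $\st_w$ plus terms of negative degree in the cell of $w$. By induction on cells, $\phi$ therefore maps the closed ideal $\hat H_Z$ spanned by $\{C_w\mid\cO(w)\subseteq Z\}$ onto the closed span of the corresponding $\st_w$. Let $E_{\Delta}\in\hat H$ be the preimage of the identity of $\cJ_{\Delta}$. These are orthogonal central idempotents with sum $1$, and $E_{\Delta}C_w=0$ unless $\Delta\leq_{LR}w$. Put
$$
e_{z,\Delta}=\sq^{-\ba(\Delta)}E_{\Delta}T_z.
$$

\begin{lemma}\label{lem:reduction}
Multiplication by $E_{\Delta}$ or by $e_{z,\Delta}$, on either side, does not increase degree. On reductions, $E_{\Delta}$ acts as the projection to $\cJ_{\Delta}$, while $e_{z,\Delta}$ acts as $\st_z$ if $z\in\Delta$ and as $0$ otherwise.
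\end{lemma}

\begin{proof}
The identity $E_Z$ of $\hat H_Z$ is fixed by the anti-involution $T_w\mapsto T_{w^{-1}}$. So multiplication by $E_Z$ is an orthogonal projection for the form with orthonormal basis $(T_w)$. For $A\neq0$ the series $\langle A,A\rangle$ has degree $2\deg A$ and positive leading coefficient. Hence $E_Z$ does not increase degree, and it induces an orthogonal projection of $\cJ$. The image is spanned by the $\st_w$ with $\cO(w)\subseteq Z$. Each $E_{\Delta}$ is a difference of two elements $E_Z$, which proves the claims on $E_{\Delta}$.

Write $T_wT_z=\sum_vf_vC_v$. Then $T_we_{z,\Delta}=\sum_v\sq^{-\ba(\Delta)}f_vE_{\Delta}C_v$, where only $v\geq_{LR}\Delta$ contribute. By (K2) and (K3) this has degree at most $0$ and reduction $\sum_{v\in\Delta}\gamma_{w,z,v^{-1}}\st_v$. Left multiplication is treated in the same way.
\end{proof}

\subsection{The periodic module}

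Orient the root hyperplanes as follows. For a hyperplane with direction in $\Phi_J$, the positive side is the side not containing $\cA_J$. For a hyperplane with direction $\alpha\in\Phi^J$, it is the side on which $\alpha$ is larger. Let $M$ be the free $\sR$-module with basis $(m_g)_{g\in W}$. For a simple reflection $s$ put
$$
m_gT_s=\begin{cases}m_{gs}&\text{if $gsA_0$ is on the positive side of its wall with $gA_0$,}\\
m_{gs}+(\sq-\sq^{-1})m_g&\text{otherwise,}\end{cases}
$$
and put $m_gT_{\sigma}=m_{g\sigma}$ if $\ell(\sigma)=0$. Make $M$ a free left module for the Hecke algebra $H_L$ of $W_L$ by $T^L_um_y=m_{uy}$, for $y\in\JW$. For $x\in\JW$ let $\iota_x:\hat M\to\hat H$ be the linear bijection with $m_g\mapsto T_{x^{-1}g}$.

\begin{lemma}\label{lem:periodic}
These formulae make $\hat M$ an $(\hat H_L,\hat H)$-bimodule. Let $A\in\hat H$. If the coordinates $d_{\alpha}$, $\alpha\in\Phi^J$, of $x^{-1}uy$ exceed a bound depending only on $A$, then $\iota_x(m_{uy}A)-T_{x^{-1}uy}A$ has negative degree.
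\end{lemma}

\begin{proof}
Let $g=uy$, and suppose that $d_{\alpha}\geq1$ for all $\alpha\in\Phi^J$. Then $xA_0$ lies on the negative side of each wall of $gA_0$, and so $\iota_x(m_gT_s)=T_{x^{-1}g}T_s$. Each step changes the coordinates by at most $1$. So the same holds for products of $k$ generators once all $d_{\alpha}\geq k$.

Left multiplication by $\sT_J$ preserves the orientations, and hence commutes with the right operators. Translating by a large $t_{\mu}$ shows that these operators satisfy the relations of $H$. It also shows, by (K3), that $\deg(m_gT_z)\leq|\Phi_0^+|$. Thus the action extends to $\hat H$, and the last assertion follows by truncating $A$.

It remains to show that $T_r^L$ commutes with $T_s$, where $r$ is a simple reflection of $W_L$. We have $T^L_rm_g=m_{rg}$ if $rgA_0$ is on the positive side of the hyperplane of $r$, and $T^L_rm_g=m_{rg}+(\sq-\sq^{-1})m_g$ otherwise. The reflection $r$ preserves the orientation of every other hyperplane. So the two operators commute on $m_g$ if $rg\neq gs$. If $rg=gs$ they coincide on the span of $m_g$ and $m_{gs}$.
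\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main4}]
Let $\bar M=\bigoplus_g\ZZ\bar m_g$ be the reduction of $\hat M$. By Lemma~\ref{lem:reduction} for $W_L$, the left action of the elements $e^L_{u,\Delta_L}$ makes $\bar M$ a free left $\cJ_L$-module, with $\st_u\bar m_y=\bar m_{uy}$.

Let $z\in\Delta$. By Lemmas~\ref{lem:reduction} and~\ref{lem:periodic}, and translation by a large $t_{\mu}$, right multiplication by $e_{z,\Delta}$ does not increase degree on $\hat M$. Write $\bar m\mapsto\bar m\st_z$ for the induced operator on $\bar M$. The same lemmas give
\begin{align}\label{eq:stable}
\iota_x(\bar m_{uy}\st_z)=\st_{x^{-1}uy}\st_z
\end{align}
whenever the coordinates are large enough in terms of $z$. By~(\ref{eq:stable}) and translation, these operators define a unital right action of $\cJ$. It commutes with $\cJ_L$, because $\hat M$ is a bimodule. So the formula $\bar m_y\st_z=\sum_{y'}\psi(\st_z)_{y,y'}\bar m_{y'}$ defines a unital ring homomorphism $\psi$, and (\ref{eq:stable}) is the product formula.
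\end{proof}

\subsection{One-sided cells}

\begin{proof}[Proof of Theorem~\ref{thm:main3}]
By (K5) and~(\ref{eq:stable}), for each $g\in W$ there is one distinguished involution $d$ with $\bar m_g\st_d=\bar m_g$, and the others annihilate $\bar m_g$. Let $\Ga(g)$ be the left cell of $d$. For every $x\in\JW$ and large $\mu$ we have $x^{-1}t_{\mu}g\in\Ga(g)$. By Corollary~\ref{cor:translate} every tight expression $x^{-1}uy$ therefore lies in $\Ga(uy)$. Moreover (K4) and~(\ref{eq:stable}) give
\begin{align}\label{eq:nonzero}
\bar m_g\st_z\neq0\quad\Longleftrightarrow\quad z^{-1}\in\Ga(g).
\end{align}

Suppose that $u$ and $u'$ lie in the same left cell of $W_L$. By (K4) there is $v\in W_L$ such that $\st_{u'}$ occurs in $\st_v\st_u$. Thus $\bar m_{u'y}$ occurs in $\st_v\bar m_{uy}$. Since $\st_v$ commutes with the diagonal operators $\st_d$, we get $\Ga(u'y)=\Ga(uy)$. This proves~(1).

Let $\Ga'$ be a left cell of $\Delta$, and let $g=uy$ with $u\in\Delta_L$. Then $\Ga(g)\subseteq\Delta$ by Theorem~\ref{thm:main1}, so we can choose $z\in\Ga(g)^{-1}\cap\Ga'$. By~(\ref{eq:nonzero}) some $\bar m_{u'y'}$ occurs in $\bar m_g\st_z$. We have $u'\in\Delta_L$, because $\st_{u'}$ occurs in an element of $\st_u\cJ_L$. We have $\Ga(u'y')=\Ga'$, because $\st_z=\st_z\st_{d'}$ for the distinguished involution $d'\in\Ga'$. This proves (3) for left cells.

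The coordinates of $w^{-1}=y^{-1}u^{-1}x$ are $-d_{\bar u\alpha}$. The statements on right cells follow by applying the same argument to $w^{-1}$, with the orientations in the directions $\Phi^J$ reversed.
\end{proof}

\subsection{Applications}

\begin{cor}\label{cor:generating}
Let $\Delta$ be the two-sided cell of a nilpotent element $e$, and let $r$ be the rank of the centraliser of $e$. If $X\subseteq\Delta$ is a left, right or two-sided cell, then
$$
\sum_{w\in X}t^{\ell(w)}=\sum_{\substack{x\in W_0,\ b\in\sB\\ x^{-1}b\in X}}\frac{t^{\ell(x^{-1}b)}}{\prod_{i\notin J(b)}(1-t^{\ell(t_{\omega_i})})},
$$
and this function has a pole of order exactly $r$ at $t=1$. If $r>0$, then all but $O(R^{r-1})$ elements of $X$ of length at most $R$ have a deep $J$-expression with $L_J$ a Bala-Carter Levi subgroup of $e$.
\end{cor}

\begin{proof}
The formula is immediate from Theorem~\ref{thm:main2}. If $x^{-1}b\in\Delta$ then by Theorem~\ref{thm:main1} a conjugate of $e$ lies in $\fl_{J(b)}$. Hence $n-|J(b)|\leq r$, with equality if and only if this conjugate is distinguished in $\fl_{J(b)}$. This bounds the order of the pole and proves the last claim.

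Now take $L_J$ to be a Bala-Carter Levi subgroup of $e$. By Theorem~\ref{thm:main3}(3) and Corollary~\ref{cor:translate} the set $X$ contains a cone $\{w_{\mu}\mid\mu\in\Lambda_J\}$, and $\Lambda_J$ has rank~$r$.
\end{proof}

Theorem~\ref{thm:main2} also shows that every finite cell consists of elements $x^{-1}b$ with $J(b)=\{1,\ldots,n\}$.

\section{Leading matrices and the asymptotic algebra}\label{sec:leading}

\subsection{The representation $\pi_J$}\label{sec:pi}

Let $\epsilon:H_L\to\sR[P/Q_J]$ be the homomorphism with $\epsilon(T_u^L)=(-\sq)^{-\ell_J(u)}\zeta^{\wt(u)}$. It kills each $C_u^L$ with $\ell_J(u)>0$. The right $H$-module $M_J=\sR[P/Q_J]\otimes_{H_L}M$ has $\sR$-basis $(m_g)_{g\in\XX_J}$. The action is that of $M$, except that
$$
m_gT_s=-\sq^{-1}m_g\quad\text{if $gs\notin\XX_J$}.
$$
These are the crossings, folds and bounces of the $J$-folded alcove paths in \cite{GLP,Par}. Let $\pi_J(T_w)$ be the matrix of $T_w$ in the $\sR[P/Q_J]$-basis $(m_y)_{y\in\JW}$.

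\begin{proof}[Proof of Theorem~\ref{thm:main5}]
Write $\Delta=\Delta_J$, and let $E^L\in\hat H_L$ be the idempotent of the two-sided cell $\sT_J$. The operator $m\mapsto E^Lm(1-E_{\Delta})$ on $\hat M$ is idempotent. By Lemmas~\ref{lem:reduction} and~\ref{lem:periodic} it does not increase degree, and its reduction is the projection onto the span of those $\bar m_g$ with $g\in\XX_J$ and $\Ga(g)\not\subseteq\Delta$. By Theorem~\ref{thm:main1} there are no such $g$. An idempotent operator that strictly lowers degree is zero.

The map $\epsilon$ extends to the completions, and $\epsilon(E^L)=1$. Hence $E_{\Delta}$ acts as the identity on $\hat M_J$, and so $\sq^{-\ba(\Delta)}T_w$ acts as $e_{w,\Delta}$.

The quotient map $\hat M\to\hat M_J$ does not increase degree, and on reductions it is the projection onto the span of $\{\bar m_g\mid g\in\XX_J\}$. This span is stable under $\cJ$. It follows that $\sq^{-\ba(\Delta)}\pi_J(T_w)$ has degree at most $0$. Its reduction $\fc(w)$ is zero if $w\notin\Delta$, and is the matrix of $\st_w$ on this span if $w\in\Delta$. Since $\Ga_y=\Ga(y)$, the statement on rows is~(\ref{eq:nonzero}). By Theorem~\ref{thm:main3}(3) some row is nonzero whenever $w\in\Delta$.
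\end{proof}

\subsection{Highest weights}\label{sec:weights}

Let $e$ be regular in $\fl$, let $F$ be the centraliser in $G$ of an $\mathfrak{sl}_2$-triple for $e$ in $\fl$, and suppose that $F/Z(G)$ is connected. Put $S=Z(L)$, so that the representation ring $R(S)$ is $\ZZ[\zeta]$. Then $S^{\circ}$ is a maximal torus of $F$ and $S=S^{\circ}Z(G)$, so every semisimple class of $F$ meets $S$.

Let $\tilde F\to F$ be the pullback of a connected finite cover of $F/Z(G)$ with simply connected derived group. We view characters of $\tilde F$ as functions on the preimage of $S$. The roots of $F$ are among the restrictions of the $\pm\alpha^{\vee}$ with $\alpha\in\Phi^J$, so $\hgt_J$ defines a positive system. The highest weight of an irreducible representation is its unique weight of maximal $\hgt_J$.

We use the theorem of Bezrukavnikov and Ostrik in the following form (see \cite[Theorem~4]{BO}, \cite[Proposition~8.25]{BL}, and the summary in \cite[Section~2]{BDD}). Let $\cO=G\cdot e$, and let $\ZZ[\Delta_J]=I_{\overline{\cO}}/I_{\overline{\cO}\backslash\cO}$.

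\begin{thm}\label{thm:BO}
The cell $\Delta_J$ has $\dim H^*(\cB_e)$ left cells. There are characters $\xi_{\Ga}$ of $\ker(\tilde F\to F)$, and for each pair of left cells a bijection $w\mapsto V_w$ from $\Ga^{-1}\cap\Ga'$ to the irreducible representations of $\tilde F$ on which this kernel acts by $\xi_{\Ga}^{-1}\xi_{\Ga'}$, such that $\st_w\mapsto E_{\Ga,\Ga'}\otimes[V_w]$ is a ring homomorphism. Under $c_w\mapsto E_{\Ga,\Ga'}\otimes[V_w]$, the central subring $R(G)=\ZZ[P]^{W_0}$ of $\ZZ[W]$ acts on $\ZZ[\Delta_J]$ by tensor product.
\end{thm}

The last sentence records that the isomorphism is constructed from Gaitsgory's central functor \cite{Bez:04,BO}.

\begin{lemma}\label{lem:linear}
Let $f:\ZZ[\Delta_J]\to R(S)$ be $R(G)$-linear. If $w,w'\in\Ga^{-1}\cap\Ga'$ then $f(c_w)\chi_{w'}=f(c_{w'})\chi_w$.
\end{lemma}

\begin{proof}
The elements of $S$ with centraliser $L$ form a dense open subset. Suppose that $g\in G$ conjugates one such element to another. Then $g$ normalises $L$. After multiplying by an element of $L$ it fixes our regular $\mathfrak{sl}_2$-triple, and so lies in $F$. Hence the finite map $F/\!/F\to G/\!/G$ is birational onto its image.

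Let $B$ be the image of $\CC\otimes R(G)$ in $\CC[S]$. By birationality there is $b\in B$, not a zero divisor in $\CC[S]$, with $bR(F)\subseteq B$. Let $\chi_{w'}^*$ be the dual character. Then $b\chi_{w'}^*\chi_{w'}$ and $b\chi_{w'}^*\chi_w$ lie in $B$, and Theorem~\ref{thm:BO} gives
$$
(b\chi_{w'}^*\chi_{w'})\cdot c_w=(b\chi_{w'}^*\chi_w)\cdot c_{w'}.
$$
Apply $f$ and cancel $b\chi_{w'}^*$. This is permitted, since the top term of $\chi_{w'}^*$ is a monomial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main6}]
The Springer fibre $\cB_e$ has no odd cohomology, and $S^{\circ}$ has exactly $|\JW|$ fixed points on it. So $\Delta_J$ has $|\JW|$ left cells, and the surjection $y\mapsto\Ga_y$ is a bijection.

(1) Fix $x,y\in\JW$, and define $f:\ZZ[W]\to\ZZ[\zeta]$ by applying $u\mapsto\zeta^{\wt(u)}$ to $\pr(xAy^{-1})$. This map is $R(G)$-linear. The homomorphism $u\mapsto\zeta^{\wt(u)}$ is $\epsilon$ at $\sq=-1$, so it kills $c_u^L$ whenever $\ell_J(u)>0$. By Proposition~\ref{prop:ideals}(2), $f$ therefore induces a map on $\ZZ[\Delta_J]$.

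Let $w=x^{-1}uy$ be tight with $u\in\sT_J$. If $x^{-1}u'y<w$ then Lemma~\ref{lem:length} gives $\hgt_J(u')<\hgt_J(u)$. Thus the top term of $f(c_w)$ is $\zeta^{\wt(u)}$. By Theorem~\ref{thm:main3} all such $w$, for our fixed $x$ and $y$, lie in one left cell and in one right cell. Comparing top terms in Lemma~\ref{lem:linear} shows that $\wt(u)$ minus the highest weight of $V_w$ is independent of $u$. Call this weight $\kappa_{x,y}$.

(2) Let $w\in\Ga_y^{-1}\cap\Ga_{y'}$ and write $\chi_w=\sum_{\eta}n_{\eta}\zeta^{\eta}$. For large $\mu\in\Lambda_J$ the element $v=t_{\mu}y$ lies in $\Ga_y$, and $V_v$ has highest weight $\mu-\kappa_{1,y}$. This weight is far from the walls for $F$. By the Brauer-Klimyk rule, the irreducible representation with highest weight $\mu-\kappa_{1,y}+\eta$ occurs $n_{\eta}$ times in $V_v\otimes V_w$. By Theorem~\ref{thm:BO} and (1) we obtain
$$
\st_v\st_w=\sum_{\eta}n_{\eta}\st_{t_{\mu}u_{\eta}y'},\quad\text{where $u_{\eta}\in\sT_J$ and $\wt(u_{\eta})=\eta+\kappa_{1,y'}-\kappa_{1,y}$}.
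$$
By~(\ref{eq:stable}) this computes row $y$ of $\fc(w)$. The other rows vanish by Theorem~\ref{thm:main5}.
\end{proof}

\subsection{The second lowest two-sided cell}

Say that two elements are \textit{joined} if they lie in the same left-connected component of a left cell.

\begin{lemma}\label{lem:joined}
Let $x^{-1}uy$ and $x'^{-1}u'y$ be tight $J$-expressions. If $u$ and $u'$ are joined in $W_L$, then $x^{-1}uy$ and $x'^{-1}u'y$ are joined in $W$.
\end{lemma}

\begin{proof}
A tight $w$ is joined to $w_{\mu}=t_{x^{-1}\mu}w$. Indeed the lengths add and $w_{\mu}\sim_Lw$, so by (K1) all intermediate elements lie in the same left cell. It therefore suffices to join $x^{-1}t_{\mu}uy$ to $x'^{-1}t_{\mu}u'y$ for large $\mu$. We may assume that $u'=ru$, where $r$ is a simple reflection of $W_L$ or lies in $\sT_J$.

Choose a gallery from $xA_0$ to $r^{-1}x'A_0$ inside $\cA_J\cup r^{-1}\cA_J$. It gives elements $x=g_0,g_1,\ldots,g_k=r^{-1}x'$ of $\XX_J\cup r^{-1}\XX_J$, where each $g_{i-1}^{-1}g_i$ is a simple reflection or has length zero. For large $\mu$ each $g_i^{-1}t_{\mu}uy$ has a deep $J$-expression with last factor $y$ and middle factor in $\sT_Ju\cup\sT_Ju'$. By Theorem~\ref{thm:main3} these elements lie in one left cell.
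\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main7}]
The second lowest cell corresponds to the minimal nonzero orbit, for which $F/Z(G)$ is connected. It equals $\Delta_{\{i\}}$ precisely when $\alpha_i^{\vee}$ is a long root of $G$, and we then call $i$ \textit{long}. Let $\Ga$ be one of its left cells. For long $i$ let $\Ga^i$ be the set of elements of $\Ga$ having a tight $\{i\}$-expression. The middle factor of such an expression lies in $\sT_{\{i\}}$, and by Theorem~\ref{thm:main6} the last factor is determined by $\Ga$. By Lemma~\ref{lem:joined} any two elements of $\Ga^i$ are joined.

We claim that $\Ga=\bigcup_i\Ga^i$. Let $w\in\Ga$, and choose $x\in W_0$ with $xwA_0$ dominant. Then $k_{\alpha}(xw)\geq0\geq k_{\alpha}(x)$ for all $\alpha>0$. By Shi's theorem~\cite{Shi:Lowest} the lowest cell consists of the elements with all $k_{\alpha}$ nonzero. So there is $\alpha>0$ with $k_{\alpha}(xw)=k_{\alpha}(x)=0$. Since $x^{-1}\alpha>0$, some $\alpha_i$ in the support of $\alpha$ has $x^{-1}\alpha_i>0$, and then $k_{\alpha_i}(xw)=k_{\alpha_i}(x)=0$. Thus $w$ has a positive $\{i\}$-expression with middle factor in $\sT_{\{i\}}$. By Theorem~\ref{thm:main1} the index $i$ is long and the expression is tight, proving the claim.

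The long indices form a connected simply laced subdiagram. So it remains to join $\Ga^i$ to $\Ga^j$ when $K=\{i,j\}$ is a pair of long indices of type $\mathsf{A}_2$. Apply Theorem~\ref{thm:main3} to $K$ and the minimal orbit of $\fl_K$. It gives $y\in{}^KW_0$ and a left cell $\Ga'$ of $W_{L_K}$ such that $\Ga=\Ga(uy)$ for all $u\in\Ga'$. Up to elements of length zero, $\Ga'$ consists of the elements in type $\tilde{\mathsf{A}}_2$ with a unique reduced expression ending in a given generator \cite{Lus:I}. It is therefore left-connected.

By Theorem~\ref{thm:main3}(3) for $W_{L_K}$, there are $u_i,u_j\in\Ga'$ with a tight $\{i\}$-expression and a tight $\{j\}$-expression in $W_{L_K}$, respectively. Let $\mu\in\Lambda_K$ be large. By Lemma~\ref{lem:joined} the elements $t_{\mu}u_iy$ and $t_{\mu}u_jy$ of $\Ga$ are joined. If $u_i=x_1^{-1}vy_1$ is the tight expression, then $x_1^{-1}(t_{\mu}v)(y_1y)$ is a positive $\{i\}$-expression in $W$ with middle factor in $\sT_{\{i\}}$. Thus $t_{\mu}u_iy\in\Ga^i$. Similarly $t_{\mu}u_jy\in\Ga^j$, completing the proof.
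\end{proof}

The proof shows that Theorem~\ref{thm:main6}(1) applies to every element of the second lowest two-sided cell, in every type. In type $\tilde{\sB}_n$ the only long index is $n$, which explains why a single $J$-alcove describes the whole cell in~\cite{Par}.

\end{document}
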